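\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\oW}{\overline{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Equality of rate functions for RWRE: a short proof]
{Equality of quenched and averaged rate functions for random walks
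in weakly disordered environments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 60F10, 82C41}
\keywords{Random walk in random environment, large deviations, low disorder,
bridges, second moment method}

\begin{abstract}
In 2019, Bazaes, Mukherjee, Ram\'irez and Saglietti proved that low disorder
forces the quenched and averaged rate functions of a random walk in an i.i.d.,
uniformly elliptic environment on $\Z^d$, $d\geq4$, to coincide on any
prescribed compact set of non-zero interior velocities. We give a short and
elementary proof of this theorem. Cutting paths at their first and last visits
to a hyperplane yields a recursive inequality for the second moment of a
partition function, and Parseval's identity bounds the kernel of the recursion.
No tail estimates for regeneration times, local limit theorems,
non-intersection estimates or smoothness of the rate functions are needed. The
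threshold for the disorder is explicit, and the argument also reaches the
boundary of the domain.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $(X_n)_{n\geq0}$ be a random walk in a random environment (RWRE) on $\Z^d$,
the environment being i.i.d.\ and uniformly elliptic. By a theorem of Varadhan
\cite{V03}, $X_n/n$ obeys one large deviation principle when the environment is
frozen and another when it is averaged out. The two rate functions $I_q$ and
$I_a$ agree at a velocity when atypical environments give no exponential
advantage in achieving it. For $d\geq4$, Yilmaz \cite{Y11} proved equality near
the limiting velocity under Sznitman's ballisticity condition (T). Bazaes,
Mukherjee, Ram\'irez and Saglietti \cite{BMRS23} then showed that, with no
ballisticity assumption, equality holds on any given compact set of non-zero
interior velocities once the disorder is low. The purpose of this article is to
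prove their theorem, in full, by a much shorter argument. The only result on
RWRE that we use is Varadhan's.

We keep the notation of \cite{BMRS23}. Put $\bbV:=\{\pm e_1,\dots,\pm e_d\}$. An
\emph{environment} $\omega$ attaches to each $x\in\Z^d$ a probability vector
$\omega(x)=(\omega(x,e))_{e\in\bbV}$. Under the \emph{quenched law}
$P_{0,\omega}$, the walk is the Markov chain which starts at $0$ and moves from
$x$ to $x+e$ with probability $\omega(x,e)$. If $\omega$ has law $\P$, the
\emph{averaged law} is $P_0:=\int P_{0,\omega}\,\P(\mathrm d\omega)$. The
corresponding expectations are written $E_{0,\omega}$, $\E$ and $E_0$.

\section{Main result}

Our standing hypothesis on $\P$ is the following.

\smallskip
\noindent\textbf{Assumption A}: the vectors $\omega(x)$, $x\in\Z^d$, are i.i.d.,
and for some $\kappa>0$, called the ellipticity constant, all their entries are
$\P$-a.s.\ at least $\kappa$.
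\smallskip

With $\alpha(e):=\E[\omega(0,e)]$, the \emph{disorder} of $\P$ is
\[
\mathrm{dis}(\P):=\max_{e\in\bbV}
\Big\|\frac{\omega(0,e)}{\alpha(e)}-1\Big\|_{L^\infty(\P)}.
\]
Varadhan's theorem \cite{V03} states that, under Assumption A, the laws of
$X_n/n$ under $P_{0,\omega}$ (for $\P$-a.e.\ $\omega$) and under $P_0$ satisfy
large deviation principles at speed $n$, with deterministic, convex and lower
semicontinuous rate functions $I_q$ and $I_a$. Since $X_n/n$ is bounded,
Varadhan's lemma and convex duality \cite[Theorem 4.5.10]{DZ98} show that the
limits
\[
\Lambda_q(\theta):=\lim_{n\to\infty}\frac1n\log
E_{0,\omega}\big(\e^{\langle\theta,X_n\rangle}\big)\quad(\P\text{-a.s.}),
\qquad
\Lambda_a(\theta):=\lim_{n\to\infty}\frac1n\log
E_{0}\big(\e^{\langle\theta,X_n\rangle}\big)
\]
exist, are deterministic finite convex functions on $\R^d$, and satisfy
\begin{equation}\label{eq:dual}
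I_q(y)=\sup_{\theta\in\R^d}[\langle\theta,y\rangle-\Lambda_q(\theta)],\qquad
I_a(y)=\sup_{\theta\in\R^d}[\langle\theta,y\rangle-\Lambda_a(\theta)].
\end{equation}
Jensen's inequality and bounded convergence give $\Lambda_q\leq\Lambda_a$, and
hence $I_a\leq I_q$. Let $\bbD:=\{y\in\R^d:|y|_1\leq1\}$. We shall prove the
following statement, which is the main theorem of \cite{BMRS23}.

\begin{theorem}\label{th:main}
Let $d\geq4$ and $\kappa>0$, and let
$\mathcal K\subseteq\mathrm{int}(\bbD)\setminus\{0\}$ be compact. There is
$\eps=\eps(d,\kappa,\mathcal K)>0$ such that
\[
I_q(y)=I_a(y)\qquad\text{for all }y\in\mathcal K
\]
whenever $\P$ satisfies Assumption A with ellipticity constant $\kappa$ and
$\mathrm{dis}(\P)<\eps$.
\end{theorem}

A value of $\eps$ is given in \eqref{eq:eps}. The next remarks relate the proof
to earlier work.

\begin{remark}[Previous proofs]
The proof in \cite{BMRS23} builds on \cite{Y11}. It establishes uniform
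exponential moments for the regeneration times of an auxiliary walk and for the
joint regeneration levels of two copies of it. These are combined with a Green
function estimate of Bolthausen and Sznitman \cite{BS02} and a non-intersection
argument of Berger and Zeitouni \cite{BZ08} to obtain an $L^2$ bound. The passage
to rate functions then uses analyticity of $\Lambda_a$, bounds on its Hessian
and a uniform inverse function theorem. None of these ingredients appears below.
We do retain from \cite{Y11,BMRS23} the overall plan: tilt the walk so that it
has a drift, bound a point-to-hyperplane partition function in $L^2$, and
conclude by uniform integrability. For dependent environments, see Chen
\cite{C24}.\qed
\end{remark}

\begin{remark}[Polymers, and the origin of the tools]
The $L^2$ method goes back to directed polymers \cite{B89}. For walks with drift
in a weak random potential, equality of quenched and annealed exponents in
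$d\geq4$ is due to Flury \cite{F08} and Zygouras \cite{Z09}, and was sharpened
by Ioffe and Velenik \cite{IV12}. Bridges and their renewal equation come from
the theory of self-avoiding walks \cite{HW62,K63}, and are used together with
subadditivity in \cite{F08}. Our expansion of the variance is the usual one into
martingale differences. It is close in spirit to the expansion in the first
perturbed segment in \cite[Section 2.6]{IV12}, which follows Sinai \cite{Si95}.
The quantity $\Re\,(1-\hat f)^{-1}$ in the proof of Lemma \ref{lem:bubble} is
familiar from the Chung--Fuchs recurrence criterion \cite{CF51}.

The arguments of \cite{F08,IV12} rest on a mass gap, that is, on exponential
tails for irreducible pieces. What is new here, to our knowledge, is that such an
estimate can be dispensed with: we cut at an arbitrary level instead of at
regeneration levels, and Lemma \ref{lem:bubble} requires no moments.\qed
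\end{remark}

\begin{remark}[The boundary of $\bbD$]
Equality on compact subsets of $\partial\bbD$ on which no coordinate vanishes
was obtained by a separate method in \cite[Theorem 2.1]{BMRS21}; see also
\cite{C24}. Our proof yields this too, uniformly as the boundary is approached.
The few extra lines are in Section \ref{sec:boundary}.\qed
\end{remark}

\subsection{Outline of the proof}
There are three steps.

\smallskip
\noindent\underline{\textbf{Step 1}}: Fix $y\in\mathcal K$ and let $\theta$
attain the supremum defining $I_q(y)$ in \eqref{eq:dual}. It suffices to prove
$\Lambda_a(\theta)\leq\Lambda_q(\theta)$ at this one point. For $\lambda$ slightly
above $\Lambda_q(\theta)$, give the step from $x$ to $x+e$ the weight
$\omega(x,e)\e^{\langle\theta,e\rangle-\lambda}$. The total weight $S$ of all
finite paths from $0$ is a.s.\ finite, and we must show that $\E S<\infty$. Since
$y\neq0$ and the disorder is low, the weights have a drift, say along $e_1$. Paths
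which advance by at most one unit in that direction thus have bounded total
weight, in every environment.

\smallskip
\noindent\underline{\textbf{Step 2}}: Let $Z_n$ be the total weight of the
crossings of a slab of width $n$. If we remove from a crossing the portion between
its first and last visits to a hyperplane, two crossings of disjoint slabs remain.
By Step 1 the removed portion costs only a constant factor. Hence
$\E Z_n\asymp\rho^n$ for some $\rho$, and $\rho\geq1$ if $\E S=\infty$.

\smallskip
\noindent\underline{\textbf{Step 3}}: The same cut bounds the contribution of each
hyperplane to $\Var Z_n$. This gives a recursion for $\E Z_n^2$, whose kernel is
summable when $d\geq4$ and small at low disorder. So $\rho^{-n}Z_n$ is bounded in
$L^2$ and cannot tend to zero a.s. If $\rho\geq 1$, this contradicts
$\sum_nZ_n\leq S<\infty$.

\subsection{Organization of the article}
Section \ref{sec:paths} states a criterion for $\E S<\infty$ and derives it from
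two moment bounds. Section \ref{sec:rate} applies the criterion to the RWRE, and
Section \ref{sec:moments} proves the two bounds.

\section{Weighted paths and integrability of their total weight}\label{sec:paths}

\subsection{The weights}
Throughout this section and Section \ref{sec:moments}, we fix $d\geq4$, numbers
$a,r,t,\delta\in(0,1)$ and a function $u:\bbV\to(0,\infty)$. We consider i.i.d.\
random vectors $(w(x,e))_{e\in\bbV}$, $x\in\Z^d$, and assume that:
\begin{enumerate}
\item[W1.] $(1-\delta)u(e)\leq w(x,e)\leq u(e)$ a.s., for all $e\in\bbV$;
\item[W2.] $\sum_{e\in\bbV}u(e)\e^{-t\langle e,e_1\rangle}\leq r$;
\item[W3.] $w(x,e_j)\geq a$ a.s., for $j=1,2,3,4$.
\end{enumerate}
The \emph{level} of a site $x$ is its first coordinate $x_1$. A \emph{path} is a
nearest-neighbor sequence $\gamma=(\gamma(0),\dots,\gamma(m))$, of length
$|\gamma|:=m\geq0$. Its \emph{height} $h(\gamma)$ is its final level minus its
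initial level, and its \emph{shape} is its translate starting at $0$. Set
\[
W(\gamma):=\prod_{i=0}^{m-1}w\big(\gamma(i),\gamma(i+1)-\gamma(i)\big),\qquad
U(\gamma):=\prod_{i=0}^{m-1}u\big(\gamma(i+1)-\gamma(i)\big),
\]
and $\oW(\gamma):=\E W(\gamma)$. Then $W\leq U$, and both $U$ and $\oW$ depend
only on the shape. Unless stated otherwise, sums run over paths starting at $0$.
Define
\[
S:=\sum_\gamma W(\gamma),\qquad M=M(r):=3\sum_{m\geq0}(1+m)^2r^m .
\]

\begin{theorem}\label{th:crit}
Assume \textup{(W1)--(W3)} and $6M^3\delta^2\leq a^2$. If $S<\infty$ a.s., then
$\E S<\infty$.
\end{theorem}

Condition (W2) says that $\sum_{|\sigma|=m}U(\sigma)\e^{-th(\sigma)}\leq r^m$.
Hence the paths of length $m$ and height at most $n$ have total $U$-weight at
most $\e^{tn}r^m$. As $\e^t\leq3$, we get
\begin{equation}\label{eq:short}
\sum_{h(\sigma)\leq1}(1+|\sigma|)^2\,U(\sigma)\leq M
\qquad\text{and}\qquad
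\sum_{h(\sigma)\leq n}U(\sigma)<\infty\quad\text{for every }n.
\end{equation}

\subsection{Bridges}
\begin{definition}
A path $\gamma$ is a \emph{bridge} if
$\gamma(0)_1\leq\gamma(i)_1<\gamma(|\gamma|)_1$ for all $0\leq i<|\gamma|$. For
$n\geq0$, let $\mathcal B_n$ be the set of bridges of height $n$ starting at $0$,
and put
\[
Z_n:=\sum_{\gamma\in\mathcal B_n}W(\gamma).
\]
\end{definition}
A bridge of height $0$ has length $0$, so $Z_0=1$. Each $Z_n$ is positive, and is
bounded by \eqref{eq:short}. The weight of a bridge from level $k$ to level $n$
involves only the levels $k,\dots,n-1$. Therefore $\oW$ is multiplicative under
concatenation of bridges.

For $\gamma\in\mathcal B_n$ and $0\leq k<n$, the \emph{cut at level $k$} is the
decomposition
\begin{equation}\label{eq:cut}
\gamma=\gamma^-\sigma\,\gamma^+
\end{equation}
in which $\gamma^-$ ends at the first visit of $\gamma$ to level $k$, and
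$\gamma^+$ begins one step after the last visit. Thus $\gamma^-\in\mathcal B_k$,
the middle piece $\sigma$ has height $1$, and $\gamma^+$ is a bridge from level
$k+1$ to level $n$. The shapes of the three pieces determine $\gamma$.

\subsection{Integrability of $S$: the main argument}
We need two moment bounds, whose proofs are postponed to Section
\ref{sec:moments}.

\begin{prop}\label{prop:first}
If $\E S=\infty$, there is $\rho\in[1,M]$ such that
$M^{-1}\leq\rho^{-n}\,\E Z_n\leq1$ for all $n\geq0$.
\end{prop}

\begin{prop}\label{prop:second}
If $\E S=\infty$ and $6M^3\delta^2\leq a^2$ then, for the same $\rho$, we have
$\rho^{-2n}\,\E Z_n^2\leq2$ for all $n\geq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:crit} (assuming Propositions
\ref{prop:first} and \ref{prop:second})]
Suppose that $S<\infty$ a.s.\ but $\E S=\infty$. Since $\sum_nZ_n\leq S$ and
$\rho\geq1$, the sequence $\rho^{-n}Z_n$ tends to $0$ a.s. It is bounded in $L^2$
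by Proposition \ref{prop:second}, so its mean tends to $0$ as well. This
contradicts Proposition \ref{prop:first}.
\end{proof}

\section{Proof of Theorem \ref{th:main}: from integrability to
$I_q=I_a$}\label{sec:rate}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}
We may assume $\kappa\leq 1/(2d)$, as otherwise no law satisfies Assumption A.
Choose $t\in(0,1)$ such that $|y|_\infty\geq2t$ and $|y|_1\leq1-t$ for all
$y\in\mathcal K$, and set
\begin{equation}\label{eq:eps}
R:=\frac1t\log\frac1\kappa,\qquad a:=\kappa\,\e^{-2R-1},\qquad r:=\e^{-t^2/2},
\qquad \eps:=\min\Big\{\frac{t^2}{16},\,\frac{a}{10\,M(r)^{3/2}}\Big\}.
\end{equation}
Then $\delta:=4\eps$ satisfies $6M^3\delta^2\leq a^2$. Let
$\mathrm{dis}(\P)<\eps$, so that
$\e^{-2\eps}\leq\omega(x,e)/\alpha(e)\leq\e^{2\eps}$ a.s. Applying this to every
step of the walk gives
\begin{equation}\label{eq:close}
|\Lambda_q-\Lambda_0|\leq2\eps,\qquad\text{where}\quad
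\Lambda_0(\theta):=\log\sum_{e\in\bbV}\alpha(e)\e^{\langle\theta,e\rangle}.
\end{equation}

Fix $y\in\mathcal K$. After permuting and reflecting the coordinates, we may
assume $y_1\geq2t$. We have
$|\theta|_\infty+\log\kappa\leq\Lambda_q(\theta)\leq|\theta|_\infty$, the lower
bound coming from a single straight path. The continuous function
$\theta\mapsto\langle\theta,y\rangle-\Lambda_q(\theta)$ therefore vanishes at $0$
and is at most $\log(1/\kappa)-(1-|y|_1)|\theta|_\infty$. So it attains its
supremum $I_q(y)$ at some $\theta$ with $|\theta|_\infty\leq R$, which we now fix.
Comparing with the value at $\theta+te_1$, we find
\begin{equation}\label{eq:slope}
\Lambda_q(\theta+te_1)-\Lambda_q(\theta)\geq ty_1\geq2t^2 .
\end{equation}

Take any $\lambda\in(\Lambda_q(\theta),\Lambda_q(\theta)+1)$ and define
\[
w(x,e):=\omega(x,e)\,\e^{\langle\theta,e\rangle-\lambda},\qquad
u(e):=\e^{2\eps}\alpha(e)\,\e^{\langle\theta,e\rangle-\lambda}.
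\]
Condition (W1) holds because $\e^{-4\eps}\geq1-\delta$, and (W3) holds because
$|\theta|_\infty\leq R$ and $\lambda\leq R+1$. For (W2), note that
$\partial_1^2\Lambda_0\leq1$, since it is the variance of a variable with values
in $[-1,1]$. Using this, then \eqref{eq:close} and $\lambda>\Lambda_q(\theta)$, and
finally \eqref{eq:slope}, we obtain
\begin{equation}\label{eq:drift}
\begin{aligned}
\log\sum_{e\in\bbV}u(e)\e^{-t\langle e,e_1\rangle}
&=2\eps+\Lambda_0(\theta-te_1)-\lambda\\
&\leq2\eps+t^2+2\Lambda_0(\theta)-\Lambda_0(\theta+te_1)-\lambda\\
&\leq8\eps+t^2+\Lambda_q(\theta)-\Lambda_q(\theta+te_1)
\;\leq\;8\eps-t^2\;\leq\;\log r .
\end{aligned}
\end{equation}

For these weights,
$S=\sum_n\e^{-\lambda n}E_{0,\omega}(\e^{\langle\theta,X_n\rangle})$, which is
a.s.\ finite since $\lambda>\Lambda_q(\theta)$. By Theorem \ref{th:crit},
$\E S=\sum_n\e^{-\lambda n}E_{0}(\e^{\langle\theta,X_n\rangle})$ is finite, so
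$\Lambda_a(\theta)\leq\lambda$. Letting $\lambda\downarrow\Lambda_q(\theta)$, we
conclude that
\[
I_q(y)=\langle\theta,y\rangle-\Lambda_q(\theta)
\leq\langle\theta,y\rangle-\Lambda_a(\theta)\leq I_a(y)\leq I_q(y).
\]
This proves Theorem \ref{th:main}.\qed

\subsection{Velocities near the boundary}\label{sec:boundary}
The following complement is not needed for Theorem \ref{th:main}.

\begin{prop}
For each $t\in(0,1)$ there is $\eps>0$, depending on $t$ alone, with the following
property. If Assumption A holds and $\mathrm{dis}(\P)<\eps$, then $I_q(y)=I_a(y)$
for every $y\in\bbD$ having at least four coordinates of modulus greater than
$2t$.
\end{prop}

\begin{proof}
Both rate functions are convex, lower semicontinuous and finite at $0$, so their
values at $y$ are the limits of their values at $sy$ as $s\uparrow1$. We may thus
assume $|y|_1<1$, and also $y_1,\dots,y_4>2t$. Repeat Section \ref{sec:proof} with
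$a:=(1-r)/4$ in \eqref{eq:eps}. A maximizer $\theta$ still exists, and the bound
$|\theta|_\infty\leq R$ served only to check (W3). Now \eqref{eq:slope} and
\eqref{eq:drift} hold with any $e_j$, $j\leq4$, in place of $e_1$. Moreover,
$\sum_eu(e)\geq\e^{\Lambda_q(\theta)-\lambda}\geq(1+r)/2$ for $\lambda$ close to
$\Lambda_q(\theta)$, by \eqref{eq:close}. Hence
\[
u(e_j)\geq\sum_{e\in\bbV}u(e)\big(1-\e^{-t\langle e,e_j\rangle}\big)
\geq\frac{1+r}{2}-r=2a ,
\]
and (W3) follows from (W1) because $\delta\leq1/2$.
\end{proof}

\section{Moments of $Z_n$ -- proof of Propositions \ref{prop:first} and
\ref{prop:second}}\label{sec:moments}

\subsection{Proof of Proposition \ref{prop:first}}
Write $b_n:=\E Z_n\in(0,\infty)$. For all $m,n\geq0$,
\[
b_mb_n\leq b_{m+n}\qquad\text{and}\qquad b_{m+n+1}\leq Mb_mb_n .
\]
The first inequality holds because concatenation maps
$\mathcal B_m\times\mathcal B_n$ injectively into $\mathcal B_{m+n}$. For the
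second, cut $\gamma\in\mathcal B_{m+n+1}$ at level $m$. Since $W(\gamma^-)$ and
$W(\gamma^+)$ are independent,
$\oW(\gamma)\leq\oW(\gamma^-)U(\sigma)\oW(\gamma^+)$, and we sum over the three
shapes using \eqref{eq:short}.

Thus $(b_n)_{n\geq1}$ is supermultiplicative and $(Mb_{n-1})_{n\geq1}$ is
submultiplicative. By Fekete's lemma, $\rho:=\lim_nb_n^{1/n}$ exists and
\[
b_n\leq\rho^n,\qquad\rho^{n+1}\leq Mb_n\qquad(n\geq0).
\]
The case $n=0$ gives $\rho\leq M$. It remains to show that $\rho\geq1$.

Split a path of height $n\geq1$ at its last visit to level $0$ and at its first
subsequent visit to level $n$. The middle piece is a bridge of height $n$, and the
outer pieces have height $0$. Bound $W$ by $U$ on the outer pieces, and also on all
paths of height at most $0$. Then \eqref{eq:short} yields
\[
\E S\leq M+M^2\sum_{n\geq1}b_n\leq M+M^2\sum_{n\geq1}\rho^n .
\]
As $\E S=\infty$, we must have $\rho\geq1$.\qed

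\subsection{Proof of Proposition \ref{prop:second}}
For $x\in\Z^d$, let $g(x)$ be $\rho^{-x_1}$ times the sum of $\oW(\gamma)$ over all
bridges $\gamma$ from $0$ to $x$. The assumptions $d\geq4$ and (W3) enter only
through the next lemma.

\begin{lemma}\label{lem:bubble}
$\sum_{x\in\Z^d}g(x)^2\leq3M/a^2$.
\end{lemma}

We first finish the proof of the proposition. Fix
$\gamma,\tilde\gamma\in\mathcal B_n$. Factor $W(\gamma)=W_{<k}W_{k}W_{>k}$
according to whether a step starts below, at or above level $k$, and likewise
$W(\tilde\gamma)=\tilde W_{<k}\tilde W_k\tilde W_{>k}$. The numbers
\[
T_k:=\E[W_{<k}]\,\E[\tilde W_{<k}]\,\E[W_kW_{>k}\tilde W_k\tilde W_{>k}]
\]
satisfy $T_0=\E[W(\gamma)W(\tilde\gamma)]$ and $T_n=\oW(\gamma)\oW(\tilde\gamma)$.
Summing $T_k-T_{k+1}$ and using the independence of different levels, we get
\begin{equation}\label{eq:telescope}
\Cov\big(W(\gamma),W(\tilde\gamma)\big)
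=\sum_{k=0}^{n-1}\E[W_{<k}]\,\E[\tilde W_{<k}]\,
\Cov(W_k,\tilde W_k)\,\E[W_{>k}\tilde W_{>k}].
\end{equation}

To bound the $k$-th term, cut both bridges at level $k$ as in \eqref{eq:cut}, and
factor $U(\sigma)=U_{<k}U_kU_{>k}$ in the same manner. All steps of $\gamma^-$
start below level $k$, and all steps of $\gamma^+$ start above it. So (W1) gives
\[
W_{<k}\leq W(\gamma^-)\,U_{<k},\qquad
(1-\delta|\sigma|)\,U_k\leq W_k\leq U_k,\qquad
W_{>k}\leq U_{>k}\,W(\gamma^+).
\]
In particular, $W_k$ has standard deviation at most $\delta|\sigma|U_k$. The same
bounds hold for $\tilde\gamma$. Furthermore, $W_k$ and $\tilde W_k$ are independent
unless some step of $\sigma$ and some step of $\tilde\sigma$ start at the same
site, in which case we write $\sigma\sim\tilde\sigma$. Hence the $k$-th term of
\eqref{eq:telescope} is at most
\begin{equation}\label{eq:term}
\delta^2\;\oW(\gamma^-)\oW(\tilde\gamma^-)\;
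\mathbf 1_{\{\sigma\sim\tilde\sigma\}}\,
|\sigma|U(\sigma)\,|\tilde\sigma|U(\tilde\sigma)\;
\E\big[W(\gamma^+)W(\tilde\gamma^+)\big].
\end{equation}
Put $\beta_k:=\sum_{x:\,x_1=k}g(x)^2$. We sum the non-negative quantity
\eqref{eq:term} in three stages.
\begin{enumerate}
\item[(i)] Fix the other four pieces and sum over $\gamma^+,\tilde\gamma^+$. The
total weight of the bridges of height $n-k-1$ from a given site has the law of
$Z_{n-k-1}$. By Cauchy--Schwarz, the last factor sums to at most
$\E Z_{n-k-1}^2$.
\item[(ii)] Fix the shapes of $\sigma,\tilde\sigma$ and sum over
$\gamma^-,\tilde\gamma^-\in\mathcal B_k$. The condition $\sigma\sim\tilde\sigma$
leaves at most $|\sigma||\tilde\sigma|$ values for the difference $z$ of the
endpoints of $\tilde\gamma^-$ and $\gamma^-$, and $z_1=0$. Each value contributes
$\rho^{2k}\sum_{x_1=k}g(x)g(x+z)\leq\rho^{2k}\beta_k$, again by Cauchy--Schwarz.
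\item[(iii)] Sum over the shapes of $\sigma,\tilde\sigma$. This gives
$\big(\sum_{h(\sigma)=1}|\sigma|^2U(\sigma)\big)^2\leq M^2$, by \eqref{eq:short}.
\end{enumerate}
Since $Z_n$ is bounded, $\Var Z_n$ is the sum of \eqref{eq:telescope} over
$\gamma,\tilde\gamma\in\mathcal B_n$. We have therefore shown that
\[
\Var Z_n\leq\delta^2M^2\sum_{k=0}^{n-1}\rho^{2k}\beta_k\,\E Z_{n-k-1}^2 .
\]
Set $v_n:=\rho^{-2n}\,\E Z_n^2$. Using $\E Z_n\leq\rho^n$, $\rho\geq1$ and Lemma
\ref{lem:bubble}, we obtain for $n\geq1$
\[
v_n\leq1+\delta^2M^2\sum_{k=0}^{n-1}\beta_k\,v_{n-k-1}
\leq1+\frac{3M^3\delta^2}{a^2}\max_{j<n}v_j\leq1+\frac12\max_{j<n}v_j .
\]
As $v_0=1$, induction gives $v_n\leq2$ for all $n$.\qed

\subsection{Proof of Lemma \ref{lem:bubble}}
Call a bridge of positive height \emph{irreducible} if it is not a concatenation
of two bridges of positive height. Define $f$ as we defined $g$, but summing over
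irreducible bridges only. A bridge $\gamma$ splits into two bridges at a time
$i>0$ exactly when $\gamma(j)_1<\gamma(i)_1\leq\gamma(j')_1$ for all $j<i\leq j'$.
The first piece is irreducible exactly when $i$ is the first such time (possibly
$i=|\gamma|$). So each bridge of positive height is, in a unique way, an
irreducible bridge followed by a bridge. Since $\oW$ is multiplicative,
\begin{equation}\label{eq:renewal}
g=\mathbf 1_{\{0\}}+f*g .
\end{equation}

Fix $s\in(0,1)$. The functions $g_s(x):=s^{x_1}g(x)$ and $f_s(x):=s^{x_1}f(x)$
also satisfy \eqref{eq:renewal}, and
$\sum_xg_s(x)=\sum_{n\geq0}s^n\rho^{-n}\E Z_n<\infty$. Summing \eqref{eq:renewal}
over $x$ then shows that $\sum_xf_s(x)<1$. For $p\in[-\pi,\pi]^d$, let
$\hat g_s(p):=\sum_xg_s(x)\e^{\mathrm i\langle p,x\rangle}$, and define $\hat f_s$
likewise. By \eqref{eq:renewal}, $\hat g_s\,(1-\hat f_s)=1$. Multiplying by the
conjugate of $\hat g_s$ and taking real parts, we get
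\begin{equation}\label{eq:real}
|\hat g_s|^2\,\Re(1-\hat f_s)=\Re\hat g_s .
\end{equation}

Let $j\in\{2,3,4\}$. The bridges $(0,e_1)$ and $(0,e_j,e_j+e_1)$ have height $1$,
so they are irreducible. By (W3) and $\rho\leq M$, both $f_s(e_1)$ and
$f_s(e_1+e_j)$ are at least $c:=sa^2/M$. Consequently,
\begin{align*}
\Re\big(1-\hat f_s(p)\big)
&\geq\sum_xf_s(x)\big(1-\cos\langle p,x\rangle\big)
\geq\frac c2\Big(|1-\e^{\mathrm ip_1}|^2+|1-\e^{\mathrm i(p_1+p_j)}|^2\Big)\\
&\geq\frac c4\,|1-\e^{\mathrm ip_j}|^2=c\sin^2(p_j/2)\geq c\,(p_j/\pi)^2 .
\end{align*}
With $\nu(p):=\max\{|p_2|,|p_3|,|p_4|\}/\pi$, identity \eqref{eq:real} now gives
$|\hat g_s|^2\leq c^{-1}\nu^{-2}\,\Re\hat g_s$.

The function $\nu$ does not depend on $p_1$. Averaging $\hat g_s$ over $p_1$ keeps
only the sites of level $0$, where $g_s=\mathbf 1_{\{0\}}$, so this average equals
$1$. Finally, if $p$ is uniform on $[-\pi,\pi]^d$, then $\nu(p)$ has density $3q^2$
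on $[0,1]$. By Parseval's identity,
\[
\sum_xg_s(x)^2=\int_{[-\pi,\pi]^d}|\hat g_s(p)|^2\frac{\mathrm dp}{(2\pi)^d}
\leq\frac1c\int_{[-\pi,\pi]^d}\frac1{\nu(p)^2}\frac{\mathrm dp}{(2\pi)^d}
=\frac1c\int_0^1\frac{3q^2}{q^2}\,\mathrm dq=\frac{3M}{sa^2}.
\]
Letting $s\uparrow1$ proves the lemma.\qed

\end{document}
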